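\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\pf}{\partial_\varphi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Resonance asymptotics in twisted tubes: a short proof]{Eigenvalue and resonance asymptotics in perturbed periodically twisted tubes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a periodically twisted Dirichlet waveguide that is bent and further twisted with a small amplitude $\delta$. Bruneau, Miranda, Parra and Popoff proved that its resolvent has exactly one pole near the bottom of the essential spectrum, that this pole is purely imaginary, and they found its leading term in $\delta$. We give a short proof of their theorem, modelled on the Jost function of a one-dimensional Schr\"odinger operator. One residue and one linear elimination give a closed formula for the resolvent, from which the location and the multiplicity of the pole can be read. The same formula proves their second theorem, on the thresholds of straight tubes, and shows in both cases that the pole is analytic in $\delta$.
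\end{abstract}

\maketitle

\section{Introduction}

Take a bounded cross section $\omega\subset\R^2$ and move it along a straight line while rotating it at a constant speed $\beta$. The region swept out is a periodically twisted tube. This article concerns the Dirichlet Laplacian $H_\delta$ in a deformation of that tube, in which the axis has curvature $\delta\kappa$ and torsion $\delta\tau$, and the speed of rotation is $\beta+\delta\varepsilon$. The functions $\kappa,\tau,\varepsilon$ decay exponentially and $\delta$ is small. The essential spectrum is a half-line $[\cE_1,\infty)$ that does not depend on $\delta$, and the problem is to describe what emerges from $\cE_1$.

When $\beta=0$, bending produces bound states \cite{DE} and twisting opposes them \cite{EKK}. Grushin \cite{Gru} compared the two effects at weak coupling, and the resonances due to twisting alone were found in \cite{BMP}. Abstract small perturbations of operators with separated variables are treated in \cite{BZZ}.

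When $\beta\neq0$ the variables do not separate. A local slowdown of the rotation creates an eigenvalue \cite{EK}, and the first band function has a non-degenerate minimum \cite{BKRS}. The general deformation was treated by Bruneau, Miranda, Parra and Popoff \cite{BMPP}, whose results are Theorems \ref{T1} and \ref{T2} below. We know of no other proof of Theorem \ref{T1} for $\beta\ne0$. Theirs rests on a Laurent expansion of the free resolvent, an inversion by oblique projections, a term-by-term reality check on a Neumann series, and an appendix in which the coefficients of $H_\delta-H_0$ are computed and expanded.

We use none of these. The argument has three steps.
\begin{itemize}
\item In the Fourier integral for the free resolvent we move the contour to one side of \emph{both} poles that collide at the threshold. The resulting Green operator does not see the threshold. It differs from the resolvent by a single residue, which has rank one.
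\item We solve the perturbed equation with this Green operator. What remains is one linear equation for one number, and its coefficient is a Jost function $w_\delta(k)$. The implicit function theorem locates the zero of $w_\delta$, and uniqueness forces it onto the imaginary axis.
\item We keep the longitudinal part of $H_\delta$ as the square of a skew-symmetric operator. The leading coefficient then comes from an integration by parts.
\end{itemize}

The tools are classical. Reducing a weakly coupled threshold problem to a scalar equation by splitting off a rank one term goes back to Simon \cite{Si}, and it also underlies \cite{BMP,BMPP}. The direct elimination used here is close to that of Gadyl'shin \cite{Ga}. Writing a one-dimensional Green function as a Volterra kernel plus a finite rank term belongs to the theory of Jost functions, see \cite{JP,GM}. Contour deformation for fibered operators is used in \cite{Ge}, and in another form in \cite{BMPP}. Our contribution is the short route through these tools. No statement proved in \cite{BMPP} is used.

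Section \ref{S2} introduces the operators and Section \ref{S3} states the theorems. Section \ref{S4} contains the formula for the resolvent. The two theorems are deduced from it in Sections \ref{S5} and \ref{S6}, and Section \ref{S7} comments on the method.

\section{The tube and its Hamiltonian}\label{S2}

Let $\omega\subset\R^2$ be open, bounded and connected, with $C^2$ boundary. Points of $\R\times\omega$ are written $(s,t)$ with $t=(t_2,t_3)$, a dot denotes $\partial_s$, and
$$D_s=-i\partial_s,\qquad \pf=t_2\partial_{t_3}-t_3\partial_{t_2}.$$
We write $\langle f|g\rangle=\int\bar fg$ whenever the integral converges, over $\R$, $\omega$ or $\R\times\omega$ according to the context.

\subsection{The Hamiltonian}
Fix $\beta\in\R$, $\alpha>0$ and real functions $\kappa,\tau,\varepsilon\in C^2(\R)$ such that
\begin{equation}\label{decay}
\kappa^{(j)}(s),\ \tau^{(j)}(s),\ \varepsilon^{(j)}(s)=O(e^{-\alpha\langle s\rangle}),\qquad j=0,1,2,
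\end{equation}
where $\langle s\rangle=(1+s^2)^{1/2}$. Put $\xi=\tau-\varepsilon$ and
\begin{gather*}
\theta_\delta(s)=\beta s+\delta\int_{-\infty}^s\varepsilon,\qquad
h_\delta=1-\delta\kappa\,(t_2\cos\theta_\delta+t_3\sin\theta_\delta),\\
X_\delta=\partial_s+(\delta\xi-\beta)\pf,\qquad Y_\delta=h_\delta^{-1/2}X_\delta h_\delta^{-1/2}.
\end{gather*}
After the tube has been straightened \cite[Section 2]{BMPP}, the operator to be studied is
$$
H_\delta=-\Delta_\omega-Y_\delta^2-\frac{\delta^2\kappa^2}{4h_\delta^2},\qquad D(H)=\mathrm H^2(\R\times\omega)\cap \mathrm H^1_0(\R\times\omega).
$$
This formula is our starting point. Sign conventions for $\pf$ vary, and all that follows holds with either of them. For small real $\delta$, the operator $H_\delta$ has real coefficients and is self-adjoint on $D(H)$. For $\delta=0$ this is elliptic regularity \cite[Proposition 2.1]{BKR}, and the Kato--Rellich theorem then applies by Section \ref{pert}.

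Fix $0<N<\alpha/2$ and set
$$\eta=e^{-N\langle s\rangle},\qquad \cX=\eta L^2(\R\times\omega),\qquad \cY=\eta^{-1}D(H).$$
The norm of $\cY$ is equivalent to $\sum_{|\gamma|\le2}\|\eta\,\partial^\gamma y\|$. We regard $D_\omega=\mathrm H^2(\omega)\cap\mathrm H^1_0(\omega)$ as the subspace of $\cY$ made of the functions that do not depend on $s$.

\subsection{Reference operator}
The transform $\hat f(p)=\int_\R e^{-ips}f(s,\cdot)\,ds$ decomposes $H_0$ into the fibers
$$\gh(p)=-\Delta_\omega-(ip-\beta\pf)^2,$$
which have domain $D_\omega$ and compact resolvent. Since $\gh(0)$ is real and elliptic, its lowest eigenvalue $\cE_1$ is simple and has a normalized eigenfunction $\psi=\psi_1>0$ \cite[Theorem 8.38]{GT}. We need two facts about the fibers.

The first is the bound \cite[Theorem 3.1]{BKRS}
\begin{equation}\label{mass}
\gh(p)\geq\cE_1+c\,p^2\quad(p\in\R),\qquad c=\big(1+\beta^2\sup\nolimits_\omega|t|^2\big)^{-1}.
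\end{equation}
We recall its proof. For $\phi\in C_c^\infty(\omega)$, the eigenvalue equation tested against $\psi|\phi|^2$ gives
$$\langle\psi\phi|(\gh(p)-\cE_1)\psi\phi\rangle=\int_\omega\psi^2\big(|\nabla\phi|^2+|(ip-\beta\pf)\phi|^2\big).$$
As $|p\phi|\le|\beta||t||\nabla\phi|+|(ip-\beta\pf)\phi|$, the right side is at least $cp^2\|\psi\phi\|^2$. The functions $\psi\phi$ form a core for the quadratic form, so \eqref{mass} follows.

The second is analytic perturbation theory for a simple eigenvalue \cite[Sections VII.1.3 and VII.2]{Ka}. Let $\mathcal C$ be a small circle centered at $\cE_1$. For small $p\in\C$, the spectrum of $\gh(p)$ avoids $\mathcal C$ and has exactly one point $E(p)$ inside. This point is a simple eigenvalue and is holomorphic in $p$. Let $P(p)$ be its Riesz projection, which has rank one. For $z\ne E(p)$ inside $\mathcal C$,
\begin{equation}\label{kato}
(\gh(p)-z)^{-1}=\frac{P(p)}{E(p)-z}+\frac1{2\pi i}\oint_{\mathcal C}(\gh(p)-\zeta)^{-1}\frac{d\zeta}{\zeta-z}.
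\end{equation}
Both $P(p)$ and the integral are holomorphic near $(p,z)=(0,\cE_1)$, with values in $\cL(L^2(\omega),D_\omega)$. For small real $p$, $E(p)$ is the first band function, and \eqref{mass} shows that
$$E(p)=\cE_1+m_\beta p^2+O(p^3),\qquad m_\beta>0 .$$

\subsection{The perturbation}\label{pert}
Set $B_\delta=Y_\delta-Y_0$ and $g=\kappa\,(t_2\cos\beta s+t_3\sin\beta s)$. Since $h_\delta^{-1}=1+\delta g+O(\delta^2)$, we have
\begin{equation}\label{B}
\begin{split}
B_\delta&=(h_\delta^{-1}-1)Y_0+\delta h_\delta^{-1}\xi\pf+\tfrac12(X_\delta h_\delta^{-1})=\delta B'+O(\delta^2),\\
B'&=gY_0+\xi\pf+\tfrac12(Y_0g),
\end{split}
\end{equation}
where $(X_\delta h_\delta^{-1})$ and $(Y_0g)$ act by multiplication. By \eqref{decay}, the coefficients of $B_\delta$ and their first derivatives are holomorphic in small $\delta\in\C$ and are $O(|\delta|e^{-\alpha\langle s\rangle})$. By Cauchy's estimates their Taylor remainders have the same decay in $s$. As $e^{-\alpha\langle s\rangle}\le\eta^2$, the operator
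\begin{equation}\label{W}
W_\delta:=H_\delta-H_0=-Y_0B_\delta-B_\delta Y_0-B_\delta^2-\frac{\delta^2\kappa^2}{4h_\delta^2}
\end{equation}
is holomorphic in $\delta$ with values in $\cL(\cY,\cX)$, and $W_0=0$.

For real $\delta$, the operators $Y_0$ and $B_\delta$ are formally skew-symmetric. Hence, for real $\phi\in D_\omega$,
\begin{equation}\label{form}
\langle\phi|W_\delta\phi\rangle=2\langle Y_0\phi|B_\delta\phi\rangle+\|B_\delta\phi\|^2-\frac{\delta^2}4\Big\|\frac{\kappa\phi}{h_\delta}\Big\|^2 .
\end{equation}
There are no boundary terms, because $\phi$ vanishes on $\partial\omega$ and the coefficients of $B_\delta$ decay.

\section{Main results}\label{S3}

Let $\C^{++}=\{k\in\C:\re k>0,\ \im k>0\}$. We say that a pole has \emph{multiplicity one} if it is of first order and its residue has rank one. Both theorems are due to \cite{BMPP}. The analyticity in $\delta$ is not stated there, and neither is the use of $\cY$ as the target space in Theorem \ref{T2}.

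\begin{theorem}\label{T1}
Assume \eqref{decay} and let $\cD\subset\C$ be a sufficiently small neighborhood of zero. There is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$, the function
$$\C^{++}\ni k\mapsto R_\delta(k):=(H_\delta-\cE_1-k^2)^{-1}\in\cL(\cX,\cY)$$
extends meromorphically to $\cD$, with exactly one pole $k(\delta)$. This pole has multiplicity one, is purely imaginary, and is analytic in $\delta$. It satisfies $k(\delta)=i\mu_1\delta+O(\delta^2)$, where
\begin{gather*}
\mu_1=\frac{\beta\|\pf\psi_1\|^2}{\sqrt{m_\beta}}\int_\R(\tau-\varepsilon)\,ds-\frac{\beta^2}{\sqrt{m_\beta}}\int_\R\kappa F\,ds,\\
F(s)=\int_\omega\Big(|\pf\psi_1|^2+\frac14|\psi_1|^2\Big)(t_2\cos\beta s+t_3\sin\beta s)\,dt.
\end{gather*}
\end{theorem}

\begin{remark}
For small $\delta>0$, the number $\cE_1+k(\delta)^2$ is thus an eigenvalue of $H_\delta$ if $\mu_1>0$, and an antibound state if $\mu_1<0$.
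\end{remark}

Suppose now that $\beta=0$, so that $\mu_1=0$. Let $\cE_1<\cE_2\le\cdots$ be the eigenvalues of $-\Delta_\omega$, and let $(\psi_j)$ be a corresponding real orthonormal basis. Given $n$, put
$$e_j=\cE_j-\cE_n,\qquad a_j=\langle\psi_j|t_2\psi_n\rangle,\qquad b_j=\langle\psi_j|\pf\psi_n\rangle .$$
For $e_j\ne0$ let $T_j=(D_s^2+e_j)^{-1}$. When $e_j<0$, this means the limit of $(D_s^2+e_j-k^2)^{-1}$ in weighted spaces as $k\to0$ in $\C^{++}$.

\begin{theorem}\label{T2}
Assume \eqref{decay}, $\beta=0$, and that $\cE_n$ is simple. Let $\cD$ be a sufficiently small neighborhood of zero. For small $\delta\ge0$, the function $\C^{++}\ni k\mapsto(H_\delta-\cE_n-k^2)^{-1}\in\cL(\cX,\cY)$ extends meromorphically to $\cD$, with exactly one pole $k_n(\delta)$. This pole has multiplicity one and is analytic in $\delta$. It satisfies $k_n(\delta)=i\mu_{2,n}\delta^2+O(\delta^3)$, where, with $\xi=\tau-\varepsilon$,
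$$\mu_{2,n}=\sum_{j\ne n}\Big(\frac18e_j^2a_j^2\langle\kappa|T_j\kappa\rangle-\frac12e_jb_j^2\langle\xi|T_j\xi\rangle-\frac12e_ja_jb_j\langle\xi|T_j\dot\kappa\rangle\Big).$$
\end{theorem}

\section{Meromorphic extension of the resolvents}\label{S4}

In this section $z=\cE_1+k^2$. We begin with the free resolvent.

\begin{proposition}\label{free}
There are $G(k)\in\cL(\cX,\cY)$, $u_k\in\cY$, $\ell_k\in\cL(\cX,\C)$ and $w_0(k)\in\C$, all holomorphic near $k=0$, with
\begin{equation}\label{data}
u_0=\psi,\qquad\ell_0=\langle\psi|\,\cdot\,\rangle,\qquad w_0(k)=-2i\sqrt{m_\beta}\,k+O(k^2),
\end{equation}
such that for small $k$ with $\im k>0$ and all $f\in\cX$,
\begin{equation}\label{R0}
R_0(k)f=G(k)f+\frac{\ell_k(f)}{w_0(k)}\,u_k .
\end{equation}
\end{proposition}

\begin{proof}
Write $E(p)-\cE_1=\lambda(p)^2$, where $\lambda(p)=\sqrt{m_\beta}\,p+O(p^2)$ is holomorphic and real for real $p$. Fix $r\in(0,N)$ so small that $\lambda$ is injective and \eqref{kato} applies near the disc $|p|\le r$. For small $k$, the singularities of $p\mapsto(\gh(p)-z)^{-1}$ in this disc are the two points $\lambda^{-1}(\pm k)$, which are close to $0$. If $\im k>0$, then $q=\lambda^{-1}(k)$ lies above the real axis and the other point lies below it. The residue at $q$ is $P(q)/E'(q)$.

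By Fourier inversion,
$$R_0(k)f=(H_0-z)^{-1}\mathbf 1_{\{|D_s|>r\}}f+\frac1{2\pi}\int_{-r}^re^{ips}(\gh(p)-z)^{-1}\hat f(p)\,dp .$$
For $|p|<N$, the maps $\cX\ni f\mapsto\hat f(p)\in L^2(\omega)$ and $D_\omega\ni\phi\mapsto e^{ips}\phi\in\cY$ are bounded and holomorphic in $p$. We may therefore move the segment to the upper half circle $\Gamma$ from $-r$ to $r$. This gives
$$R_0(k)f=G(k)f+\frac{i}{E'(q)}\,e^{iqs}P(q)\hat f(q),$$
where
\begin{equation}\label{G}
G(k)f=(H_0-z)^{-1}\mathbf 1_{\{|D_s|>r\}}f+\frac1{2\pi}\int_\Gamma e^{ips}(\gh(p)-z)^{-1}\hat f(p)\,dp .
\end{equation}
Both terms of \eqref{G} are holomorphic near $k=0$ in $\cL(\cX,\cY)$. For the first, $H_0\ge\cE_1+cr^2$ on the range of $\mathbf 1_{\{|D_s|>r\}}$ by \eqref{mass}. For the second, $\Gamma$ stays away from $\lambda^{-1}(\pm k)$. Since $P(q)$ has rank one and $P(0)=|\psi\rangle\langle\psi|$, we obtain \eqref{data} and \eqref{R0} with
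$$u_k=\frac{e^{iqs}P(q)\psi}{\langle\psi|P(q)\psi\rangle},\qquad\ell_k(f)=\langle\psi|P(q)\hat f(q)\rangle,$$
and $w_0(k)=-iE'(q)=-2ik\lambda'(q)$.
\end{proof}

We turn to $H_\delta$. Since $W_0=0$, the Neumann series shows that
$$S=(1+G(k)W_\delta)^{-1}\in\cL(\cY),\qquad J=Su_k,\qquad w_\delta(k)=w_0(k)+\ell_k(W_\delta J)$$
are well defined and holomorphic near $(\delta,k)=(0,0)$ in $\C^2$.

\begin{proposition}\label{full}
There is $\rho>0$ such that, for small real $\delta$, the formula
\begin{equation}\label{R}
R_\delta(k)f=SG(k)f+\frac{\ell_k\big(f-W_\delta SG(k)f\big)}{w_\delta(k)}\,J
\end{equation}
extends $R_\delta$ meromorphically to $|k|<\rho$. The extension has exactly one pole $k(\delta)$. It has multiplicity one, is analytic in $\delta$, and
\begin{equation}\label{pole}
k(\delta)=\frac{1+O(\delta)}{2i\sqrt{m_\beta}}\Big(\langle\psi|W_\delta\psi\rangle-\langle\psi|W_\delta G(0)W_\delta\psi\rangle+O(\delta^3)\Big).
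\end{equation}
\end{proposition}

\begin{proof}
Let $k$ be small, with $\im k>0$ and $\re k\ne0$. Let $f\in\cX$ and $y=R_\delta(k)f$. Then $f-W_\delta y\in\cX$ and $y=R_0(k)(f-W_\delta y)$. By \eqref{R0} there is a number $x$ with
$$y=G(k)(f-W_\delta y)+xu_k,\qquad w_0(k)\,x=\ell_k(f-W_\delta y).$$
The first equation gives $y=SG(k)f+xJ$. The second then becomes
$$w_\delta(k)\,x=\ell_k\big(f-W_\delta SG(k)f\big),$$
which proves \eqref{R} wherever $w_\delta(k)\neq0$.

At $(\delta,k)=(0,0)$ we have $w_\delta(k)=0$ and $\partial_kw_\delta(k)=-2i\sqrt{m_\beta}\ne0$. By the implicit function theorem there is $\rho>0$ such that, for small $\delta$, $w_\delta$ has exactly one zero $k(\delta)$ in $|k|<\rho$. This zero is simple and analytic in $\delta$, and $k(0)=0$. The operator $f\mapsto\ell_k(f-W_\delta SG(k)f)J$ has rank at most one and equals $|\psi\rangle\langle\psi|\neq0$ at $(0,0)$. By continuity it does not vanish at $(\delta,k(\delta))$, so $k(\delta)$ is a pole of multiplicity one.

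Finally, $k(\delta)=O(\delta)$ gives
$$0=w_\delta(k(\delta))=w_\delta(0)+\big(-2i\sqrt{m_\beta}+O(\delta)\big)k(\delta).$$
Here $w_\delta(0)=\langle\psi|W_\delta(1+G(0)W_\delta)^{-1}\psi\rangle$, and \eqref{pole} follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Take $\cD\subset\{|k|<\rho\}$. Then $k(\delta)\in\cD$ for small $\delta$. By Proposition \ref{full}, it remains to show that $k(\delta)\in i\R$ and to compute $\mu_1$.

Formula \eqref{R} represents the resolvent in both open quadrants of the upper half-plane. As $H_\delta$ has real coefficients, $\overline{R_\delta(k)f}=R_\delta(-\bar k)\bar f$ there, and this identity extends to the disc by analytic continuation. The set of poles is therefore invariant under $k\mapsto-\bar k$. It has one element, so $k(\delta)\in i\R$.

By \eqref{pole}, \eqref{form} and \eqref{B},
$$k(\delta)=\frac{\delta}{i\sqrt{m_\beta}}\,\langle Y_0\psi|B'\psi\rangle+O(\delta^2).$$
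Now $Y_0\psi=-\beta\pf\psi$ and $B'\psi=(\xi-\beta g)\pf\psi+\frac12(\dot g-\beta\pf g)\psi$, so that
$$\langle Y_0\psi|B'\psi\rangle=\int_{\R\times\omega}\Big(\beta(\beta g-\xi)(\pf\psi)^2-\frac\beta4(\dot g-\beta\pf g)\,\pf(\psi^2)\Big).$$
The term containing $\dot g$ vanishes on integration in $s$. Since $\pf^2g=-g$, we have $\int\pf g\,\pf(\psi^2)=\int g\psi^2$. Thus
$$\langle Y_0\psi|B'\psi\rangle=\beta^2\int_\R\kappa F-\beta\|\pf\psi\|^2\int_\R\xi=-\sqrt{m_\beta}\,\mu_1,$$
and $k(\delta)=i\mu_1\delta+O(\delta^2)$.\qed

\section{Proof of Theorem \ref{T2} ($\beta=0$)}\label{S6}

Here $\psi=\psi_n$, $z=\cE_n+k^2$ and $k\in\C^{++}$. We first establish \eqref{data} and \eqref{R0} in this setting, with $m_0=1$. Separating variables,
$$(H_0-z)^{-1}=\sum_j(D_s^2+e_j-k^2)^{-1}\otimes|\psi_j\rangle\langle\psi_j| .$$
The sum over $j>n$ is the resolvent of $H_0$ on a reducing subspace where $H_0\ge\cE_{n+1}$. It is thus holomorphic near $k=0$ in $\cL(L^2,D(H))$. For $j<n$ the longitudinal kernel is $\frac i{2\sigma}e^{i\sigma|s-s'|}$ with $\sigma=\sqrt{k^2-e_j}$, which is holomorphic near $k=0$ and positive at $k=0$. For $j=n$ the kernel is
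\begin{equation}\label{volterra}
\frac i{2k}e^{ik|s-s'|}=-\frac{\sin\big(k(s'-s)_+\big)}k+\frac{e^{iks}e^{-iks'}}{-2ik}.
\end{equation}
The last term is the rank one term of \eqref{R0}, with $u_k=e^{iks}\psi$, $\ell_k(f)=\langle\psi|\hat f(k)\rangle$ and $w_0(k)=-2ik$. Let $G(k)$ be the sum of all the other terms. For small $k\in\C$, its finitely many kernels with $j\le n$ and their $s$-derivatives are $O(e^{N|s-s'|/2})$. They become Hilbert--Schmidt after multiplication by $\eta(s)\eta(s')$, and the second derivative is given by the differential equation. Hence $G(k)$ is holomorphic in $\cL(\cX,\cY)$.

The proof of Proposition \ref{full} now applies without change, for $k\in\C^{++}$. It gives all of Theorem \ref{T2} except the expansion of the pole, for which we evaluate \eqref{pole}. Put
$$v=B'\psi=\xi\pf\psi+\tfrac12\dot\kappa\,t_2\psi=\sum_jv_j\psi_j,\qquad v_j=b_j\xi+\tfrac12a_j\dot\kappa .$$
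Since $Y_0\psi=0$, \eqref{form} gives
$$\langle\psi|W_\delta\psi\rangle=\delta^2\big(\|v\|^2-\tfrac14\|\kappa\|^2\big)+O(\delta^3).$$
By \eqref{W}, $W_\delta\psi=-\delta\dot v+O(\delta^2)$ in $\cX$. As $W_\delta$ is formally symmetric,
$$\langle\psi|W_\delta G(0)W_\delta\psi\rangle=\delta^2\langle\dot v|G(0)\dot v\rangle+O(\delta^3).$$
We have $G(0)=\sum_jT_j\otimes|\psi_j\rangle\langle\psi_j|$, where $T_n$ has kernel $-(s'-s)_+$. Every $T_j$ is a convolution and satisfies $(D_s^2+e_j)T_j=1$. An integration by parts therefore gives, for $\phi=v_j$ and for $\phi=\kappa$,
\begin{equation}\label{ipp}
\langle\dot\phi|T_j\dot\phi\rangle=\|\phi\|^2-e_j\langle\phi|T_j\phi\rangle .
\end{equation}
Summing \eqref{ipp} over $j$ with $\phi=v_j$, we see that $\|v\|^2$ cancels in \eqref{pole}. Thus $k_n(\delta)=i\mu\delta^2+O(\delta^3)$ with
$$\mu=\frac18\|\kappa\|^2-\frac12\sum_{j\ne n}e_j\langle v_j|T_jv_j\rangle .$$
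Insert the expression of $v_j$, recall that $T_j$ has an even kernel for $j\ne n$, and apply \eqref{ipp} to $\langle\dot\kappa|T_j\dot\kappa\rangle$. The result is
$$\mu=\mu_{2,n}+\frac18\|\kappa\|^2\Big(1-\sum_je_ja_j^2\Big).$$
The last bracket vanishes by the Thomas--Reiche--Kuhn sum rule,
$$\sum_je_ja_j^2=\langle t_2\psi|(-\Delta_\omega-\cE_n)t_2\psi\rangle=-2\langle t_2\psi|\partial_{t_2}\psi\rangle=1 .$$
All these series converge absolutely, because $\|e_jT_j\|\le1$ for $j>n$, and $\sum b_j^2$ and $\sum(1+|e_j|)a_j^2$ are finite.\qed

\section{Discussion}\label{S7}

\subsection{The one-dimensional model}
For $-\partial_s^2+V$ on the line, the operator $G(k)$ is the Volterra operator in \eqref{volterra}. Then $J$ is the Jost solution that behaves like $e^{iks}$ at $+\infty$, and $w=-2ik+\int e^{-iks}VJ$ is the Jost function. In the twisted tube there is no ordinary differential equation to integrate from infinity, and the contour in \eqref{G} replaces it. One still has $(H_0-z)G(k)=1$ and $(H_0-z)u_k=0$, hence $(H_\delta-z)J=0$. By \eqref{R}, the function $J$ at $k=k(\delta)$ spans the range of the residue, so it is the eigenfunction or the resonant state.

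\subsection{What is used}
Section \ref{S4} uses only \eqref{mass}, \eqref{kato} and the fact that $W_\delta$ is a small holomorphic family in $\cL(\cY,\cX)$. It needs no information on the higher bands and no symmetry of the band function or of its eigenfunctions. It also makes no distinction between the cases $k(\delta)=0$ and $k(\delta)\neq0$. The particular form of the deformation matters only when \eqref{pole} is evaluated. Degenerate thresholds and upper minima of the band functions, which \cite{BMPP} discusses in remarks, are not considered here.

\end{document}
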